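\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\inte}{int}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}

\title[$R(X)$ in Complexity One via Moser's Inequality]{Greatest Ricci Lower Bounds in Complexity One via Moser's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q20 (primary), 53C55, 14L30, 14J45 (secondary)}

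\begin{document}

\begin{abstract}
We give a direct proof of Cable's formula for the greatest lower bound on the Ricci curvature of a Fano $T$-manifold of complexity one. A Legendre transform along the torus orbits reduces the problem to Moser's inequality on the two-sphere, so that neither $K$-stability nor a classification of degenerations is needed. The argument also covers the case of vanishing barycenter, where the original statement requires a correction.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a Fano manifold of dimension $n$ and let $\omega\in c_1(X)$ be a K\"ahler form. We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and normalize Ricci forms to lie in $c_1(X)$. Aubin's approach \cite{Aubin} to K\"ahler--Einstein metrics is to solve
\begin{equation}\label{path}
\Ric(\omega_t)=t\omega_t+(1-t)\omega
\end{equation}
for increasing $t$, starting from Yau's solution \cite{Yau} at $t=0$. The path may stop before $t=1$ \cite{Tian}. The time at which it stops was studied by Rubinstein \cite{Rub} and by Sz\'ekelyhidi \cite{Sz}, who showed that it does not depend on $\omega$.

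\begin{definition}
The greatest Ricci lower bound $R(X)$ is the supremum of those $t\in[0,1]$ for which \eqref{path} has a solution.
\end{definition}

Li \cite{Li} computed $R(X)$ for toric manifolds, and Cable \cite{Cable} extended his formula to torus actions of complexity one. Cable's proof rests on two substantial results. One is the theorem of Datar and Sz\'ekelyhidi \cite{DS} on equivariant $K$-stability, which depends on Gromov--Hausdorff limits and the partial $C^0$-estimate. The other is the classification of equivariant test configurations by Ilten and S\"u\ss\ \cite{IS}. One could now start instead from the identity $R(X)=\min\{1,\delta(X)\}$ of \cite{BBJ,CRZ}, see also \cite{Zhang}, and compute the stability threshold $\delta(X)$ on invariant valuations, as \cite{BJ} does in the toric case. That route again passes through a theorem of Yau--Tian--Donaldson type. Here we avoid such theorems altogether. Beyond standard facts about \eqref{path}, our tools are the Legendre transform, H\"older's inequality and Moser's inequality on $S^2$.

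Suppose that a torus $T$ of dimension $n-1$ acts effectively on $X$, and let $M$ and $N$ be its character and cocharacter lattices. Let $\Box\subset M_\RR$ be the moment polytope for the canonical linearization of $-K_X$. Write $\nu$ for the Duistermaat--Heckman probability measure on $\Box$ and $b$ for its barycenter. The divisorial polytope of $X$, recalled in Sections~\ref{convex} and~\ref{proof}, is a family of concave functions $\Psi_y\colon\Box\to\RR$ indexed by $y\in\PP^1$. It determines finitely many polytopes
\[
\Delta_y=\Big\{(u,r)\in\Box\times\RR \;:\; -1-\sum_{y'\ne y}\Psi_{y'}(u)\le r\le 1+\Psi_y(u)\Big\}.
\]
Call $y$ \emph{admissible} if at most one $\Psi_{y'}$ with $y'\ne y$ has a non-integral slope. List the polytopes of the admissible points as $\Delta_1,\dots,\Delta_m$, with barycenters $b_1,\dots,b_m$. These are the polytopes of the normal toric degenerations in \cite{IS,Cable}, although we will not use this interpretation.

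If $b\ne0$, let $q$ be the point where the ray $\RR^+(-b)$ meets $\partial\Box$. If $b_i\ne0$, let $q_i$ be the point where $\RR^+(-b_i)$ meets $\partial\Delta_i$. Let $S$ consist of those $i$ such that $b_i\ne0$ and every outer normal to $\Delta_i$ at $q_i$ lies in $H=N_\RR\times\RR^+$. The halfspace $H$ may be taken open or closed.

\begin{theorem}\label{main}
Put $\rho=|q|/|q-b|$ if $b\ne0$, and $\rho=1$ if $b=0$. Then
\begin{equation}\label{formula}
R(X)=\min\ \{\rho\}\cup\left\{\frac{|q_i|}{|q_i-b_i|}\right\}_{i\in S}.
\end{equation}
\end{theorem}

For $b\ne0$ this is \cite[Theorem 1.1]{Cable}. For $b=0$ that theorem asserts $R(X)=1$, with a reference to \cite{IS}. This assertion is false in general, because the terms indexed by $S$ can still contribute.

\begin{example}
Let $X$ be the blow-up of $\PP^2$ at $[0:0:1]$, with $T=\CC^*$ acting with weights $(1,-1,0)$. Then $\Box=[-3,3]$ and $b=0$, and the non-zero $\Psi_y$ are
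\[
\Psi_0(u)=\min\{u,\ 0,\ (u-1)/2\},\qquad \Psi_\infty(u)=-(u+1)/2 .
\]
Only $y=0$ contributes to $S$. Its polytope has vertices $(-3,-2)$, $(-1,0)$, $(1,1)$, $(3,1)$ and barycenter $(0,-1/12)$, and the opposite ray leaves it at $(0,1/2)$. Thus $R(X)=6/7$, in agreement with \cite{Sz}.
\end{example}

Requiring $T$ to be a maximal torus does not rescue the assertion.

\begin{corollary}\label{cor}
If $b=0$, then $R(X)=1$ if and only if every $b_i$ has non-negative last coordinate. This condition fails for some $X$ with $b=0$ and $T$ maximal in $\Aut(X)$.
\end{corollary}

\begin{remark}
Our model is the treatment of toric varieties by Berman and Berndtsson \cite{BB}, who estimate the Ding functional using the Legendre transform. The partial Legendre transform of plurisubharmonic functions is due to Kiselman \cite{Kis}. Its relation to K\"ahler quotients, which is the local computation in Lemma~\ref{energy}, is known from Burns and Guillemin \cite{BG}; see also \cite{Myga}. Inserting singular weights into Moser's inequality by means of H\"older's inequality is familiar from conical surfaces \cite{Tro}. What we add is the averaging over all the quotients in Section~\ref{proof}, which turns out to give the sharp constant.
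\end{remark}

\section{The Ding functional}

Let $K\subset T$ be the compact torus and take $\omega$ to be $K$-invariant. Let $\cH$ be the space of smooth $K$-invariant functions $\varphi$ with $\omega_\varphi=\omega+dd^c\varphi>0$, and put $\MA(\varphi)=\omega_\varphi^n/\int_X\omega^n$. Let $\mu$ be the volume form of mass one with Ricci form $\omega$. The Monge--Amp\`ere energy and, up to a negative factor, the twisted Ding functional are
\[
E(\varphi)=\int_0^1\!\!\int_X\varphi\,\MA(s\varphi)\,ds,\qquad
F_t(\varphi)=\log\int_Xe^{-t\varphi}\mu+tE(\varphi).
\]
The following criterion is well known. We recall its derivation because we need it for invariant potentials.

\begin{theorem}\label{ding}
$R(X)=\sup\{t\in(0,1): F_t\text{ is bounded above on }\cH\}$.
\end{theorem}

\begin{proof}
For $0<s<1$, equation \eqref{path} at time $s$ amounts to $\MA(\varphi_s)=e^{-s\varphi_s}\mu$. It is solvable exactly when $s<R(X)$, and $R(X)>0$ \cite{Aubin,Sz}. The solution is unique, hence $K$-invariant, and it maximizes $F_s$ \cite{BM,DT,Bern}. So $F_s$ is bounded above for $s<R(X)$.

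Suppose that $F_t\le C$ for some $t$ with $R(X)<t<1$. For $s<R(X)$ we have $sE(\varphi_s)=F_s(\varphi_s)\ge F_s(0)=0$, so $\int e^{-t\varphi_s}\mu\le e^C$. The densities $e^{-s\varphi_s}$ are therefore bounded in $L^p$ for $p=t/R(X)>1$. Ko\l odziej's estimate \cite{Kol} then bounds the oscillation of $\varphi_s$, and $\varphi_s$ vanishes somewhere because $\int e^{-s\varphi_s}\mu=1$. Given this $C^0$ bound, Yau's estimates \cite{Yau} yield a solution at $s=R(X)$, a contradiction.
\end{proof}

We also need the energy on $\PP^1$. Let $\sigma$ be the Fubini--Study form of area one. If $h$ is bounded and $\sigma$-subharmonic, then $h\in W^{1,2}$ and $\sigma_h=\sigma+dd^ch$ is a probability measure without atoms. Put $\cE(h)=\frac12\int h\,(\sigma+\sigma_h)$. Integration by parts gives
\begin{equation}\label{cocycle}
\cE(h')-\cE(h)=\frac12\int_{\PP^1}(h'-h)(\sigma_h+\sigma_{h'}),
\end{equation}
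so $\cE$ is increasing and $\cE(h+c)=\cE(h)+c$ for constants $c$. Moser's inequality \cite{Moser} states that $\log\int e^f\sigma\le\int f\sigma+\frac14\int df\wedge d^cf+C$ for all $f\in W^{1,2}$, with an absolute constant $C$. For $f=-2h$ it reads
\begin{equation}\label{moser}
\log\int_{\PP^1}e^{-2h}\sigma\le-2\cE(h)+C.
\end{equation}

\section{Some convex geometry}\label{convex}

We normalize the divisorial polytope as in \cite{Cable}. It has the following properties; see \cite{Suss} or \cite[\S3.3]{IS}.
\begin{itemize}
\item The origin is interior to $\Box$, and $\Psi_y\equiv0$ for all but finitely many $y$.
\item Each $\Psi_y$ is the minimum of its affine pieces $u\mapsto(\langle u,v\rangle+1-\beta)/\beta$. Here $(v,\beta)\in N\times\mathbb Z_{>0}$ is primitive. The pieces correspond to the components of the fiber over $y$ of the quotient map $X\dashrightarrow\PP^1$, and $\beta$ is the multiplicity.
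\item The function $A=2+\sum_y\Psi_y$ is positive on $\inte\Box$, and $\nu$ is proportional to $A(u)\,du$.
\end{itemize}
A bar will denote the mean of a function with respect to $\nu$. The fiber of $\Delta_y$ over $u$ has length $A(u)$ and upper end $1+\Psi_y(u)$, so the barycenter of $\Delta_y$ is
\begin{equation}\label{bary}
b_y=\big(b,\ 1+\bar\Psi_y-\bar A/2\big).
\end{equation}
We have $\Psi_y(0)=1/\beta_y-1$, where $\beta_y$ is the largest $\beta$ occurring in $\Psi_y$. Hence $0\in\inte\Delta_y$ if and only if $\sum_{y'\ne y}(1-1/\beta_{y'})<1$, that is, if and only if $y$ is admissible. For every $y$ the origin is interior to
\[
P_y=\{(u,r)\in\Box\times\RR: r\le1+\Psi_y(u)\}=\Delta_y-\RR_{\ge0}\,(0,1).
\]

\begin{lemma}\label{rays}
The right-hand side of \eqref{formula} is the supremum of those $t\in(0,1)$ for which $-\frac{t}{1-t}b_y\in P_y$ for all $y\in\PP^1$.
\end{lemma}

\begin{proof}
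Put $s_\Box=\sup\{s:-sb\in\Box\}$ and $s_y=\sup\{s:-sb_y\in P_y\}$, so that $0<s_y\le s_\Box\le\infty$. The supremum in the statement is $\min_y s_y/(1+s_y)$, and $\rho=s_\Box/(1+s_\Box)$, where $\infty/\infty$ is read as $1$.

Suppose that $\Delta_y=\Delta_i$ with $i\in S$. An outer normal at $q_i$ lies in $H$, so it also supports $P_y$ at $q_i$. Hence $q_i=-s_yb_y$ and $|q_i|/|q_i-b_i|=s_y/(1+s_y)$.

It remains to see that every $y$ with $s_y<s_\Box$ is of this kind. The point $p=-s_yb_y$ then lies on the graph of $1+\Psi_y$ over $\inte\Box$. Since $A>0$ there, $\Delta_y$ and $P_y$ agree near $p$. So $p\in\partial\Delta_y$, and all outer normals at $p$ have positive last coordinate. The origin lies strictly between $p$ and $b_y\in\inte\Delta_y$, so it is interior to $\Delta_y$ and $y$ is admissible.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

The divisorial polytope encodes the anticanonical ring in the following way; see \cite[\S3.3]{IS} and, for the identification of the canonical divisor, \cite[Theorem 3.21]{PS}. Write $\Psi(u)=\sum_y\Psi_y(u)\,\{y\}$, and let $\vartheta\ne0$ be an invariant section of $-K_T$. There is an invariant Zariski open set $T\times U\subset X$, with $U\subset\PP^1$, on which restriction identifies
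\begin{equation}\label{sections}
H^0(X,-kK_X)=\bigoplus_{u\in\Box\cap\frac1kM}\chi^{ku}\vartheta^k\otimes H^0\big(\PP^1,-kK_{\PP^1}+\lfloor k\Psi(u)\rfloor\big).
\end{equation}
We shrink $U$ so that $\Psi_y\equiv0$ for $y\in U$.

Define $x\colon T\to N_\RR$ by $|\chi^u|^2=e^{\langle u,x\rangle}$. We regard $K$-invariant functions as functions of $(x,z)\in N_\RR\times U$. Suppressing the Haar measure of $K$, write
\[
\mu=e^{-\Phi_0(x,z)}\,dx\,\sigma,\qquad\text{so that}\qquad\omega=2\sigma+dd^c\Phi_0 .
\]
For a potential $\varphi$ we put $\Phi=\Phi_0+\varphi$. Then
\begin{equation}\label{integral}
\int_Xe^{-t\varphi}\mu=\int_{N_\RR\times U}e^{-t\Phi-(1-t)\Phi_0}\,dx\,\sigma .
\end{equation}
For $y\in\PP^1$ let $\ell_y=\log(1+|z|^{-2})$, where the coordinate $z$ is rotated so that $y=0$. Thus $\ell_y\ge0$, and $dd^c\ell_y=\sigma$ away from $y$. Set
\[
G_u(z)=\sum_y\Psi_y(u)\,\ell_y(z).
\]
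This function is concave in $u$, and $2\sigma+dd^cG_u=A(u)\sigma$ on $U$.

\begin{lemma}\label{model}
On $N_\RR\times U$ we have $\Phi_0(x,z)=\max_{u\in\Box}\big(\langle u,x\rangle+G_u(z)\big)+O(1)$.
\end{lemma}

\begin{proof}
Subdivide $\Box$ into rational polytopes on which every $\Psi_y$ is affine. The maximum is attained at a vertex of this subdivision. Choose $k$ such that $-kK_X$ is globally generated and $ku$ and $k\Psi(u)$ are integral at every vertex $u$. Take a basis $\chi^{ku_j}\vartheta^k\otimes f_j$ of \eqref{sections}. These sections have no common zero on $X$, so
\[
\Phi_0=\max_j\Big(\langle u_j,x\rangle+\tfrac1k\log|f_j|^2\Big)+O(1),
\]
where $|f_j|$ is measured in the round metric. Since $f_j$ has order at least $-k\Psi_y(u_j)$ at each $y$, we have $\frac1k\log|f_j|^2\le G_{u_j}+O(1)$. At a vertex $u$ the divisor $-kK_{\PP^1}+k\Psi(u)$ has degree $kA(u)\ge0$, so it is base point free. Hence $\max_{j:\,u_j=u}\frac1k\log|f_j|^2=G_u+O(1)$.
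\end{proof}

For $\varphi\in\cH$ and $u\in\inte\Box$, define the \emph{reduced potential} $h_u\colon U\to\RR$ by
\begin{equation}\label{reduced}
\inf_{x\in N_\RR}\big(\Phi(x,z)-\langle u,x\rangle\big)=G_u(z)+A(u)h_u(z).
\end{equation}

\begin{lemma}\label{energy}
Each $h_u$ extends to a bounded $\sigma$-subharmonic function on $\PP^1$. There is a constant $c_0$, independent of $\varphi$, such that
\[
E(\varphi)=\int_\Box A(u)\,\cE(h_u)\,d\nu(u)+c_0 .
\]
\end{lemma}

\begin{proof}
If $\Phi$ is replaced by the maximum in Lemma~\ref{model}, then the infimum in \eqref{reduced} equals $G_u(z)$, by concavity in $u$ and Legendre duality. So $A(u)h_u(z)$ is bounded uniformly in $u$ and $z$.

For fixed $z$, the function $\Phi(\cdot,z)$ has positive definite Hessian and differs from the support function of $\Box$ by a bounded amount. Its gradient is therefore a diffeomorphism onto $\inte\Box$. The infimum is attained at the point $x(u,z)$ where $\nabla_x\Phi=u$, which depends smoothly on $(u,z)$. Differentiating this relation shows that $\partial_z\partial_{\bar z}$ of the infimum is $\Phi_{z\bar z}-\Phi_{zx}\Phi_{xx}^{-1}\Phi_{x\bar z}$. In logarithmic coordinates on $T$, this says that
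\[
2\sigma+dd^c\big(G_u+A(u)h_u\big)=A(u)\,\sigma_{h_u}
\]
is the Schur complement of the block $\Phi_{xx}$ in the matrix of $\omega_\varphi$. In particular $\sigma_{h_u}>0$ on $U$, and the bounded function $h_u$ extends across the finite set $\PP^1\setminus U$. The determinant of $\omega_\varphi$ is $\det\Phi_{xx}$ times the Schur complement, and $\det\Phi_{xx}\,dx=du$. So in the coordinates $(u,z)$ we have
\begin{equation}\label{MA}
\MA(\varphi)=\sigma_{h_u}\,d\nu(u),
\end{equation}
with no constant factor because both sides have mass one.

Now let $h_u^s$ and $x^s$ be associated with $s\varphi$, for $0\le s\le1$. By \eqref{reduced}, $A(u)h_u^s(z)$ is Lipschitz in $s$ with constant $\sup|\varphi|$, and its derivative is $\varphi(x^s(u,z),z)$. The probability measures $\sigma_{h_u^s}$ have densities on $U$ that are continuous in $s$, so they vary continuously in total variation. By \eqref{cocycle}, dominated convergence and \eqref{MA},
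\[
\frac{d}{ds}\int_\Box A(u)\,\cE(h_u^s)\,d\nu=\int_\Box\int_U\varphi(x^s,z)\,\sigma_{h_u^s}\,d\nu=\int_X\varphi\,\MA(s\varphi).
\]
Integrating over $s$ completes the proof.
\end{proof}

From now on fix $t\in(0,1)$. Constants $C$ may depend on $t$, but not on the potential.

\subsection{The Lower Bound}

\begin{proposition}\label{lower}
If $-\frac{t}{1-t}b_y\in\inte P_y$ for every $y$, then $F_t$ is bounded above on $\cH$.
\end{proposition}

\begin{proof}
Put $a=-\frac{t}{1-t}b$ and $\kappa=t\bar A/2>0$. By \eqref{bary}, the hypothesis says that $a\in\inte\Box$ and that $t\bar\Psi_y+(1-t)\Psi_y(a)>\kappa-1$ for all $y$. Taking $y\in U$ shows that $\kappa<1$. Let $m_y$ be the minimum of $\Psi_y$ on the ball $|u-a|\le\varepsilon$. We choose $\varepsilon>0$ so small that this ball lies in $\Box$ and
\[
\alpha_y:=t\bar\Psi_y+(1-t)m_y>\kappa-1\qquad\text{for all }y.
\]
Taking $u=a+\varepsilon x/|x|$ in Lemma~\ref{model} gives
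\[
\Phi_0\ge\langle a,x\rangle+\varepsilon|x|+\sum_ym_y\ell_y-C .
\]
Let $\varphi\in\cH$. By \eqref{reduced} we have $\Phi\ge\langle u,x\rangle+G_u+A(u)h_u$ for every $u\in\inte\Box$. Averaging over $u$ gives
\[
\Phi\ge\langle b,x\rangle+\sum_y\bar\Psi_y\ell_y+\bar Ah,\qquad\text{where}\quad h=\frac1{\bar A}\int_\Box A(u)h_u\,d\nu .
\]
Insert these two bounds in \eqref{integral}. The linear terms cancel, and $e^{-(1-t)\varepsilon|x|}$ is integrable. By H\"older's inequality,
\begin{align*}
\int_Xe^{-t\varphi}\mu&\le C\int_{\PP^1}e^{-2\kappa h-\sum\alpha_y\ell_y}\sigma\\
&\le C\Big(\int_{\PP^1}e^{-2h}\sigma\Big)^{\kappa}\Big(\int_{\PP^1}e^{-\sum\alpha_y\ell_y/(1-\kappa)}\sigma\Big)^{1-\kappa}.
\end{align*}
Near $y$ the last integrand is comparable to $|z|^{2\alpha_y/(1-\kappa)}$, which is integrable because $\alpha_y>\kappa-1$. Finally, the functional $h\mapsto\log\int e^{-2h}\sigma$ is convex, again by H\"older's inequality. So \eqref{moser} and Lemma~\ref{energy} give
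\[
\kappa\log\int_{\PP^1}e^{-2h}\sigma\le\frac t2\int_\Box A(u)\Big(\log\int_{\PP^1}e^{-2h_u}\sigma\Big)d\nu\le-tE(\varphi)+C.
\]
Hence $F_t(\varphi)\le C$.
\end{proof}

\subsection{The Upper Bound}

For the converse we test $F_t$ on potentials built from the dilations of $\PP^1$. They play the part of the test configurations in \cite{Cable}.

\begin{proposition}\label{upper}
If $F_t$ is bounded above on $\cH$, then $-\frac{t}{1-t}b_y\in P_y$ for every $y$.
\end{proposition}

\begin{proof}
Rotate $\PP^1$ so that $y=0$. Fix $\xi\in N_\RR$ and put $\lambda(u)=\langle u,\xi\rangle+\Psi_y(u)$. For $L\ge0$ the function
\[
g_L(z)=\log\frac{1+e^L|z|^2}{1+|z|^2}
\]
is smooth and $\sigma$-subharmonic on $\PP^1$. By \eqref{cocycle} and a rescaling of $z$ we have $\frac{d}{dL}\cE(g_L)=\int\frac{|z|^2}{1+|z|^2}\sigma=\frac12$, so $\cE(g_L)=L/2$. Define $\varphi_L$ by
\[
\Phi_0+\varphi_L=\max_{u\in\Box}\big(\langle u,x\rangle+G_u+A(u)g_L-L\lambda(u)\big).
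\]
Applying $2\sigma+dd^c$ to a term of this maximum gives $A(u)\sigma_{g_L}\ge0$, and $\varphi_L$ is bounded by Lemma~\ref{model}. So $\varphi_L$ extends to a bounded $\omega$-plurisubharmonic function on $X$. Any such function is a decreasing limit of smooth K\"ahler potentials \cite{BK}. After averaging over $K$ we obtain $\varphi_{L,j}\in\cH$ decreasing to $\varphi_L$.

The constants below are independent of $L$ and $j$. The reduced potentials of $\varphi_{L,j}$ satisfy $h_u\ge g_L-L\lambda(u)/A(u)$. Since $\cE$ is increasing, Lemma~\ref{energy} gives
\[
E(\varphi_{L,j})\ge L(\bar A/2-\bar\lambda)-C .
\]
For large $L$, consider the region where $|x-L\xi|\le1$ and $1\le e^L|z|^2\le2$. Its measure with respect to $dx\,\sigma$ is at least $e^{-L-C}$. On it $g_L=O(1)$ and $\langle u,x\rangle+G_u=L\lambda(u)+O(1)$, uniformly in $u$. Hence $\Phi_0+\varphi_L=O(1)$ and $\Phi_0=L\max\lambda+O(1)$ there. By \eqref{integral} and monotone convergence,
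\[
\sup_\cH F_t\ge-L\big(1+(1-t)\max\lambda+t(\bar\lambda-\bar A/2)\big)-C .
\]
Letting $L\to\infty$ shows that the bracket is non-negative. For $w=(\xi,1)$ we have $\max_{P_y}\langle\cdot,w\rangle=1+\max\lambda$, and $\langle b_y,w\rangle=1+\bar\lambda-\bar A/2$ by \eqref{bary}. We have therefore shown that
\[
t\langle b_y,w\rangle+(1-t)\max_{p\in P_y}\langle p,w\rangle\ge0 .
\]
So $-\frac{t}{1-t}b_y$ lies in every supporting halfspace of $P_y$ with normal of the form $(\xi,1)$. As $P_y$ is the region below the graph of a continuous concave function on $\Box$, it is the intersection of these halfspaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\tau$ be the supremum in Lemma~\ref{rays}. If $t<\tau$, then $-\frac{t}{1-t}b_y\in\inte P_y$ for all $y$, because $0\in\inte P_y$. So $F_t$ is bounded above by Proposition~\ref{lower}. If $t>\tau$, it is unbounded by Proposition~\ref{upper}. Theorem~\ref{ding} gives $R(X)=\tau$.
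\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $b=0$, then $b_i$ lies on the vertical axis, and $i\in S$ exactly when its last coordinate is negative. The first statement follows.

For the second we use a quadric bundle; other unstable manifolds built from quadrics appear in \cite{Del}. For an integer $c\ge1$ let $B=(\PP^{4c})^4$, with line bundles $L_1=\cO(c,-c,0,0)$, $L_2=\cO(0,0,c,-c)$ and $L_3=\cO$. Put
\[
X_c=\{x_1x_1'+x_2x_2'+x_3x_3'=0\}\subset\PP_B\Big(\bigoplus_{i=1}^3(L_i\oplus L_i^{-1})\Big).
\]
This is smooth, and $-K_{X_c}=\cO(4)-K_B$ is ample because each $-K_B\pm4L_i$ is ample. Let $T$ be generated by a lift of the torus of $B$ and by the three one-parameter subgroups acting on $(x_i,x_i')$ with weights $(1,-1)$. The latter define linear functions $u_1,u_2,u_3$ on $M_\RR$. The action has complexity one. The torus is maximal, since otherwise $X_c$ would be toric, and so would the general fiber of $X_c\to B$, a smooth quadric fourfold.

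Consider the automorphisms that permute the coordinates of a factor of $B$, and those that exchange $x_i$ with $x_i'$ (together with two factors of $B$ if $i=1,2$). They normalize $T$ and have no common non-zero fixed vector in $M_\RR$. Hence $b=0$.

The quotient map is $[x_1x_1':x_2x_2':x_3x_3']$, with image a line. Its fibers are reduced and irreducible, except that over three points $y_i$ there are two reduced components $x_i=0$ and $x_i'=0$. Thus every point is admissible and $\Psi(0)=0$. Up to linear functions, whose means vanish, $\Psi_{y_i}=-|u_i|/2$ and all other $\Psi_y$ are zero. Counting sections of given weight shows that $(u_1,u_2,u_3)$ has, under $\nu$, a density proportional to
\[
(4-|u_1|-|u_2|-|u_3|)_+\prod_{i=1}^2\big((4c+1)^2-c^2u_i^2\big)^{4c}.
\]
As $c\to\infty$ this concentrates on $u_1=u_2=0$, so the means of $|u_1|,|u_2|,|u_3|$ tend to $0,0,4/3$. By \eqref{bary}, the last coordinate of $b_y$ tends to $-1/3$ for $y=y_3$ and to $1/3$ for all other $y$. Theorem~\ref{main} now gives $R(X_c)\to3/4$.
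\end{proof}

\end{document}
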